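\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\TG}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hist}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Hiding a Vertex at Every Scale:\\ Sharper Bounds for Degree-Bounded Temporal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A temporal graph is a sequence of graphs, its snapshots, on the same $n$ vertices. An agent who knows the sequence and crosses at most one edge per snapshot has to visit every vertex. For connected snapshots whose union has maximum degree at most $\Delta$, Carnevale showed that this can take $\Omega(\Delta n\log(2n/\Delta))$ steps, and Meintrup showed that $O(\Delta n\log^3(2n/\Delta))$ steps suffice. We raise the lower bound to $\Omega(\Delta n\log_\Delta n\log(2n/\Delta))$ for all $3\le\Delta\le n-1$. In particular, $\Omega(n\log^2n)$ steps can be necessary when the underlying graph is planar and subcubic and every snapshot is a path. We also prove an upper bound that matches the new lower bound up to a constant factor whenever $\Delta\ge(\log n)^{1/2+\varepsilon}$, and up to a factor $O(\sqrt{\log n\log\log n})$ always. The lower bound moves targets among the leaves of a tree of delay gadgets, on all time scales at once. The upper bound builds a random walk whose conditional entropy grows on all time scales at once.
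\end{abstract}

\medskip\noindent\textbf{Keywords.} temporal graphs, temporal exploration, bounded degree, planar graphs, entropy.

\section{Introduction}

In the temporal exploration problem of Michail and Spirakis~\cite{MS16}, an agent moves in a network whose edges change from one time step to the next. It knows all changes in advance and wants to visit all $n$ vertices as early as possible. If every snapshot is connected, the worst-case exploration time is $\Theta(n^2)$~\cite{MS16,EHK21}. We study how this changes when degrees are at most $\Delta$. The restriction can be placed on the underlying graph (the union of the snapshots), on each snapshot, or on the average temporal maximum degree of Bastide et al.~\cite{BGM}. Each of these conditions implies the next, so lower bounds are strongest under the first and upper bounds under the last.

Erlebach, Hoffmann and Kammer~\cite{EHK21} proved the lower bounds $\Omega(\Delta n)$ and $\Omega(n\log n)$. The second holds for planar underlying graphs of maximum degree three and snapshots that are paths~\cite{AGMZ22}. Carnevale~\cite{Car26} obtained $\Omega(\Delta n\log(2n/\Delta))$ for underlying degree $\Delta$. He noted that this gives nothing new for constant degree, and asked whether paths can force more than $n\log n$ steps. From above, Meintrup~\cite{Mei26} recently proved $O(\Delta n\log^3(2n/\Delta))$. We improve both sides. The lower bound gains a factor $\log_\Delta n$.

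\begin{theorem}\label{thm:main}
There is an absolute constant $\gamma>0$ such that, for all integers $3\le\Delta\le n-1$, some always-connected temporal graph on $n$ vertices with underlying maximum degree at most $\Delta$ needs at least
\[
 \gamma\,\Delta n\,\frac{\log n}{\log\Delta}\,\log\frac{2n}{\Delta}
\]
time steps to be explored, whatever the start vertex. Its snapshots are spanning trees, and for $\Delta=3$ its underlying graph is planar.
\end{theorem}

This answers the question about paths.

\begin{corollary}\label{cor:paths}
For every $n$ there is a temporal graph on $n$ vertices whose underlying graph is planar of maximum degree at most three, whose snapshots are Hamiltonian paths, and whose exploration time from every start vertex is $\Omega(n\log^2n)$.
\end{corollary}

\begin{theorem}\label{thm:upper}
Let $3\le\Delta\le n-1$ and $\lambda=\sqrt{\log n\log\log n}$. Every always-connected temporal graph on $n$ vertices with average temporal maximum degree at most $\Delta$ can be explored from any start vertex in
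\[
 O\left(\Bigl(\lambda+\frac{\Delta}{\log(2+\Delta/\lambda)}\Bigr)\,n\log n\,\log\frac{2n}{\Delta}\right)
\]
time steps.
\end{theorem}

\begin{corollary}\label{cor:tight}
Fix $\varepsilon>0$. For $\max\{3,(\log n)^{1/2+\varepsilon}\}\le\Delta\le n-1$, and under each of the three degree restrictions, the worst-case exploration time is
\[
 \Theta\Bigl(\Delta n\,\frac{\log n}{\log\Delta}\,\log\frac{2n}{\Delta}\Bigr).
\]
\end{corollary}

For smaller degrees we do not determine the order of magnitude. For constant $\Delta$ the range from $n\log n$ to $n\log^3n$ shrinks to the range from $n\log^2n$ to $n\log^{5/2}n\sqrt{\log\log n}$. Two features of the construction in~\cite{Car26} are not retained: ours is probabilistic, and for large $\Delta$ a snapshot may have many vertices of large degree.

\subsection{The proofs in outline}

\subparagraph*{A tree of delays.}
Take a tree of arity $\Theta(\Delta)$ and height $k=\Theta(\log_\Delta n)$. Replace each internal node by a gadget that is slow to cross, spending $\Theta(n/k)$ vertices on each level. Target vertices hang from the leaves, and move among them with the help of a planar grid.

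\subparagraph*{Moving the targets.}
Each target changes its leaf at random, often to a nearby leaf and rarely to a distant one. At every level the agent then has two bad options. If it stays in one subtree, it tends to meet targets that it has met before. If it changes subtree, it loses time in a gadget. The losses at the different levels multiply, and in a phase of $\Theta(\Delta n)$ steps the agent finds only an $O(1/k)$ fraction of the targets. Hence some target survives $\Theta(k\log n)$ phases.

\subparagraph*{An unpredictable walk.}
For the upper bound we construct a random walk whose position is hard to predict from its past $2^j$ steps earlier, for every $j$. Such a walk seldom returns to a vertex. Whenever one of these predictions is concentrated, connectivity allows us to increase its entropy, either by diffusion or by a drift along a path. The drifts for the $O(\log n)$ scales are martingale differences. We can therefore apply them all together at strength about $1/\sqrt{\log n}$, whereas taking turns would give $1/\log n$.

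\subsection{Related work}

For large $\Delta$ our gadget is the rotating cycle with gates of~\cite{Car26}, which descends from the rotating star of~\cite{EHK21}. Phases, and random assignments analysed by a union bound, also appear in~\cite{Car26}. Targets that jump on all scales are suggested by the hunter and rabbit game, in which a rabbit on a static cycle survives for $\Theta(n\log n)$ steps~\cite{ARSSV03,BPPSW14}. Here the agent knows the future and can travel on a target, so we need a different construction and analysis.

Meintrup's bound improved the $O(n^{3/2}\sqrt{\Delta\log n})$ bound of~\cite{BGM} and builds on~\cite{DEKMM24,KKM26}. We share with it the plan of finding a random walk with uniform marginals and few returns. His walk serves different scales in disjoint time intervals. On the static line, unpredictable walks were introduced by Benjamini, Pemantle and Peres~\cite{BPP98}, and H\"aggstr\"om and Mossel~\cite{HM98} built them by adding random drifts of different durations. Our drifts have to adapt to arbitrary changing trees, for which we use the heavy paths of Sleator and Tarjan~\cite{ST83}.

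\subsection{Organisation}

Section~\ref{sec:prelim} gives definitions and quoted results. Section~\ref{sec:construction} builds the temporal graph from an evasive family of itineraries, Section~\ref{sec:evasive} finds such a family, and Section~\ref{sec:proof} completes the lower bounds. Sections~\ref{sec:step} and~\ref{sec:upper} prove the upper bound and have their own notation. Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural unless a base is shown, and $[m]=\{1,\dots,m\}$. A \emph{temporal graph} $\TG=(G_t)_{t\ge1}$ is a sequence of undirected graphs on a set $V$ of $n$ vertices. It is \emph{always-connected} if each $G_t$ is connected. A \emph{temporal walk} is a sequence $v_1,v_2,\dots$ in which $v_{t+1}$ equals $v_t$ or is adjacent to it in $G_t$. An \emph{exploration} is a temporal walk containing every vertex. The \emph{average temporal maximum degree} is $\frac1n\sum_v\max_t\deg_{G_t}(v)$. We quote three results on always-connected temporal graphs.

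\begin{enumerate}[(A)]
\item At any time, every vertex can reach every other within $n-1$ steps~\cite{MS16,EHK21}.
\item There is a constant $\Delta_0$ such that for $\Delta_0\le\Delta\le n-1$ some temporal graph on $n$ vertices, with underlying degree at most $\Delta$ and spanning trees as snapshots, has exploration time $\Omega(\Delta n\log(2n/\Delta))$ from every start vertex~\cite[Theorem~1.1]{Car26}. We may assume $\Delta_0>3$.
\item If $\TG$ has average temporal maximum degree at most an integer $\Delta$, there is an always-connected temporal graph with between $n$ and $2n$ vertices and snapshot degrees at most $\Delta+2$, each of whose explorations yields an exploration of $\TG$ of the same length~\cite[Lemma~2.2]{Mei26}. It is obtained by splitting vertices into static paths.
\end{enumerate}

All probability spaces are finite. We write $H$ for entropy and $D(\mu\|\nu)=\sum_v\mu(v)\log(\mu(v)/\nu(v))$ for relative entropy. We use these standard facts~\cite{CT06}: $D$ is jointly convex; it does not increase when a stochastic matrix is applied to both arguments; and $D(\mu\|\nu)\le\sum_v(\mu(v)-\nu(v))^2/\nu(v)$. Moreover, for a random distribution $\mu$, the minimum of $\E D(\mu\|\nu)$ over $\F$-measurable distributions $\nu$ is attained at $\nu=\E[\mu\mid\F]$.

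\section{The construction}\label{sec:construction}

\subsection{Parameters}

Let $r=2$ if $\Delta\le6$, and otherwise let $r$ be the largest even integer not exceeding $\Delta-3$. Thus $\Delta/3\le r\le\Delta$. Let $k$ be the largest integer with $r^k\le n^{1/10}$, and put $N=r^k$. We call $(n,\Delta)$ \emph{admissible} if $k\ge192$, and assume this until Section~\ref{sec:proof}. For $0\le j\le k$ set
\[
 d_j=r^j\Bigl\lfloor\frac{n}{24kr^{k-1}}\Bigr\rfloor,\qquad
 z_j=1+\frac j{64},\qquad L_j=\omega_jd_j,
\]
where $\omega_0=1$ and, for $j\ge1$, $\omega_j$ is the power of two with $z_{j-1}\le\omega_j<2z_{j-1}$. Then $d_0\ge r$, and each $L_j/L_{j-1}$ is an even integer. Finally let $\tau=\lfloor z_k(\log N)/4\rfloor$.

For each $j$ we cut the time interval $[\tau L_k]$ into consecutive \emph{$j$-blocks} of $L_j$ steps. The $\tau$ blocks of level $k$ are the \emph{phases}. We fix a complete $r$-ary tree of height $k$ and number its leaves $1,\dots,N$ from left to right. A \emph{$j$-node} is a node at height $j$.

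\subsection{Itineraries and searches}

\begin{definition}
An \emph{itinerary} is a map $\sigma\colon[\tau L_k]\to[N]$ such that, for each $j$, the $j$-node above $\sigma(t)$ is constant on every $j$-block. A \emph{search} is a set of pairs $(t,i)\in[\tau L_k]\times[N]$, called \emph{visits}, such that for each $j$, any two visits in the same $j$-block to leaves below different $j$-nodes are more than $2d_j$ apart in time. A search \emph{catches} $\sigma$ at time $t$ if it contains $(t,\sigma(t))$. A family of itineraries is \emph{evasive} if no search catches all its members.
\end{definition}

\begin{theorem}\label{thm:evasive}
There is an evasive family $(\sigma_x)_{0\le x<N^4}$.
\end{theorem}

We prove this in Section~\ref{sec:evasive}. First we turn such a family into a temporal graph.

\subsection{Turnstiles}

\begin{lemma}\label{lem:turnstile}
For every integer $d\ge r$ there is a temporal graph, the \emph{$d$-turnstile}, with at most $12d$ vertices and $r+1$ terminals, in which every snapshot is a spanning tree and every temporal walk between distinct terminals takes more than $2d$ steps. Its underlying degree is at most $\Delta$, even after one further edge is attached to each terminal. For $r=2$ it is a static tree.
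\end{lemma}

\begin{proof}
For $r=2$ take three paths of length $d+1$ with a common end, and let the other ends be the terminals.

For $r\ge4$ we use Carnevale's gadget. Take a cycle $c_0,\dots,c_{\ell-1}$ with $\ell=4d+2$, indices being read modulo $\ell$, and $r+1$ static paths of $\lceil\ell/r\rceil$ \emph{gates} each, numbered from $0$. One end of each gate path is a terminal. At step $t$ all cycle edges except $c_{t-1}c_t$ are present, and $c_t$ is joined to gate number $\lfloor(t\bmod\ell)/r\rfloor$ of each path. Every snapshot is a tree, all underlying degrees are at most $r+3$, and there are at most $\ell+(r+1)(\ell/r+1)\le12d$ vertices.

Give a walk standing on $c_i$ at time $t$ the offset $(i-t)\bmod\ell$. Just after it moves from a gate to the cycle, its offset is $\ell-1$. It can leave the cycle only at offset $0$, and the offset falls by at most two per step. Changing gate path therefore takes at least $(\ell-1)/2>2d$ steps.
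\end{proof}

\subsection{The router}

Take the square grid with rows $1,\dots,4N$ and columns $4Nx+c$, where $0\le x<N^4$ and $0\le c<4N$. \emph{Target} $x$ is the vertex in row $2N$ and column $4Nx+2N$. For $i\in[N]$, \emph{port} $i$ is the vertex in row $2i$ and column $0$. At time $t$ define functions on the columns by $f_0=0$, $f_N=4N$, and
\[
 f_i(4Nx+c)=2i+\min\{c,4N-c\}\cdot\mathbf 1[\sigma_x(t)\le i]\qquad(0<i<N).
\]
In each column, \emph{strip} $i$ consists of the rows $f_{i-1}+1,\dots,f_i$.

\begin{lemma}\label{lem:router}
At each time $t$ the strips partition the grid into connected sets. Strip $i$ contains port $i$, and strip $\sigma_x(t)$ contains target $x$. The union of the strips of the leaves below a given $j$-node is constant on every $j$-block.
\end{lemma}

\begin{proof}
We have $f_i\ge f_{i-1}+2$, and each $f_i$ changes by at most one from a column to the next. So a strip meets consecutive columns in intervals that share a row, and it is connected. In column $0$ we have $f_{i-1}<2i\le f_i$. In the column of target $x$, for $i=\sigma_x(t)$, we have $f_{i-1}=2i-2<2N\le f_i$.

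The strips below a $j$-node fill the region between $f_i$ and $f_{i'}$, for two multiples $i,i'$ of $r^j$. For such a multiple $i$, whether $\sigma_x(t)\le i$ depends only on the $j$-node above $\sigma_x(t)$. This proves the last claim.
\end{proof}

Split every grid vertex into two adjacent copies. The first keeps the edges going up and left, and the second those going down and right. The resulting \emph{router} is planar and subcubic and has $32N^6\le n/2$ vertices. Both copies belong to the strip of the original, and ports and targets are first copies. Lemma~\ref{lem:router} remains true. The ports have degree two and lie in order on the left side of the outer face.

\subsection{Time steps and basic properties}

For $0\le j<k$ replace every $(j+1)$-node by a $d_j$-turnstile, with one terminal for each child and one for the parent. For each edge of the tree, join the two corresponding terminals by a static edge, using port $i$ in place of leaf $i$. The turnstiles have at most $\sum_{j<k}12d_jr^{k-j-1}\le n/2$ vertices. Attach a static path to the spare terminal of the root so that there are exactly $n$ vertices. At time $t\le\tau L_k$, the router edges in $G_t$ are those of one spanning tree of each strip. Later snapshots repeat $G_{\tau L_k}$. This defines $\TG$.

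\begin{proposition}\label{prop:basic}
Every snapshot of $\TG$ is a spanning tree. The underlying graph has maximum degree at most $\Delta$, and is planar if $r=2$. For every temporal walk, the pairs $(t,i)$ such that $t\le\tau L_k$ and $v_t$ lies in strip $i$ at time $t$ form a search.
\end{proposition}

\begin{proof}
A snapshot consists of trees joined along a tree, and the degree bound follows from Lemma~\ref{lem:turnstile}. If $r=2$, the part outside the router is a static tree, which can be drawn to the left of the router with its leaves in the order of the ports.

Fix a $j$-block and a $j$-node $u$ with $j<k$. Let the \emph{territory} of $u$ consist of the strips below $u$ and the turnstiles at or below $u$. By Lemma~\ref{lem:router} this set is constant on the block. Throughout the block only one edge leaves it, the edge to the turnstile of the parent of $u$. A walk from this territory to that of another $j$-node must therefore cross that $d_j$-turnstile between distinct terminals, which takes more than $2d_j$ steps.
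\end{proof}

\section{Evasive families}\label{sec:evasive}

For every $j<k$ and every $j$-block choose an independent uniform digit in $[r]$. To find $\sigma(t)$, descend from the root, letting the digit of the $j$-block containing $t$ select the $j$-node. This gives a random itinerary $\sigma$.

Fix a search. For a $j$-node $u$ and a $j$-block $I$, let $p(u,I)$ be the probability that $\sigma$ is caught during $I$, given that it is below $u$ during $I$. Let the \emph{shadow} $S(u,I)$ be the set of times in $I$ at distance at most $d_j$ from a visit made during $I$ to a leaf below $u$. By the definition of a search, the shadows of different $j$-nodes in $I$ are disjoint.

\begin{lemma}\label{lem:shadow}
For every $j$-node $u$ and every $j$-block $I$ we have $p(u,I)\le|S(u,I)|/(d_jz_j^2)$.
\end{lemma}

\begin{proof}
We may assume that some leaf below $u$ is visited during $I$. For $j=0$ the shadow is then all of $I$, and the bound equals $1$. Let $j\ge1$, write $\omega=\omega_j$, and put
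\[
 a=\omega/z_{j-1}^2,\qquad x=|S(u,I)|/L_j .
\]
The choice of $\omega$ gives $1/\omega\le a\le2$. Let $S'$ be the disjoint union of the shadows $S(u',I')$ over the children $u'$ of $u$ and the $(j-1)$-blocks $I'\subseteq I$. Each half of $I$ is a union of such blocks. Let $y_1,y_2$ be the fractions of the two halves covered by $S'$, and let $y=(y_1+y_2)/2$.

Condition on $\sigma$ being below $u$ during $I$. In a given $I'$ it is below each child with probability $1/r$. By induction and the union bound, it is caught in half $e\in\{1,2\}$ with probability at most
\[
 \frac1r\cdot\frac{y_eL_j/2}{d_{j-1}z_{j-1}^2}=\frac{ay_e}2\le1 .
\]
These two events depend on disjoint sets of digits, so
\begin{equation}\label{eq:halves}
 p(u,I)\le1-\Bigl(1-\frac{ay_1}2\Bigr)\Bigl(1-\frac{ay_2}2\Bigr)=ay-\frac{a^2y_1y_2}4 .
\end{equation}
The set $S(u,I)$ contains all times of $I$ within distance $d_j-d_{j-1}\ge d_j/2$ of the non-empty set $S'$. Each unit of this distance adds at least one time until $I$ is exhausted, so
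\begin{equation}\label{eq:grow}
 x\ge\min\{1,\ y+1/(2\omega)\}.
\end{equation}

If $y\ge3/4$, then $y_1,y_2\ge1/2$, and \eqref{eq:halves} gives $p(u,I)\le ay(1-a/16)$. If $y<3/4$, then \eqref{eq:grow} gives $y\le x-1/(4\omega)\le x(1-1/(4\omega))$. Since $y\le x$ and $a\ge1/\omega$, in both cases
\[
 p(u,I)\le ax\Bigl(1-\frac1{16\omega}\Bigr)
 \le\frac{|S(u,I)|}{d_jz_{j-1}^2}\Bigl(1-\frac1{32z_{j-1}}\Bigr)
 \le\frac{|S(u,I)|}{d_jz_j^2}.
\]
The last step is the inequality $1-2\eta\le(1+\eta)^{-2}$ with $\eta=1/(64z_{j-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:evasive}]
By Lemma~\ref{lem:shadow} at the root, a fixed search catches $\sigma$ in a given phase with probability at most $\omega_k/z_k^2\le2/z_k\le1/2$. The phases are independent, so $\sigma$ is never caught with probability at least $e^{-4\tau/z_k}\ge1/N$. The search thus catches all of $N^4$ independent itineraries with probability at most $e^{-N^3}$.

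Itineraries are constant on $0$-blocks. Hence it only matters which leaves a search visits in which $0$-blocks. There are $\tau\omega_kN\le N^2$ such blocks, so there are at most $2^{N^3}$ possibilities. The family fails to be evasive with probability at most $(2/e)^{N^3}<1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $(n,\Delta)$ is admissible, and take $\TG$ from Section~\ref{sec:construction}. Proposition~\ref{prop:basic} gives the structural claims and assigns a search to each walk. If the walk stands on target $x$ at a time $t\le\tau L_k$, this search catches $\sigma_x$ by Lemma~\ref{lem:router}. As the family is evasive, every exploration takes at least $\tau L_k$ steps. Now
\[
 L_k\ge\frac k{64}\cdot r^k\cdot\frac{n}{48kr^{k-1}}=\Omega(\Delta n),
 \qquad
 \tau=\Omega(k\log N)=\Omega\Bigl(\frac{\log^2n}{\log\Delta}\Bigr).
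\]
Since $\log(2n/\Delta)\le\log n$, the bound follows.

If $(n,\Delta)$ is not admissible, then $n<\Delta^{1920}$, so $\log n/\log\Delta$ is bounded. For $\Delta\ge\Delta_0$ the claim is then~(B). For $\Delta<\Delta_0$ the number $n$ is bounded, and a static path suffices if $\gamma$ is small enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:paths}]
We may assume $n\ge24$. Apply Theorem~\ref{thm:main} with $\Delta=3$ and $\lfloor n/6\rfloor$ vertices, and draw the underlying graph in the plane. Replace each vertex by a hexagon. Call three alternate sides of it \emph{slots}, and assign distinct slots to the incident edges in their cyclic order. Replace each edge by two non-crossing edges that join the ends of its two slots. The result is planar and subcubic.

At time $t$ start from the hexagons and, for every edge of the tree $G_t$, exchange its two slots for its two joining edges. Each exchange merges two cycles, so we obtain a Hamiltonian cycle. Sides that are not slots are always present. Subdivide one of them to reach $n$ vertices and delete another. All snapshots are now Hamiltonian paths. Contracting the hexagons turns an exploration of the new temporal graph into an exploration of the old one of the same length.
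\end{proof}

\section{One step of an unpredictable walk}\label{sec:step}

In this section $n$ is larger than a suitable absolute constant. Put $h=\lceil\log_2n\rceil$, and let $g$ be the largest integer with $2^g\le n/20$. Let $s=10^{-3}/\sqrt{h\log h}$ if $\Delta\le h^4$, and $s=10^{-3}/h$ otherwise. Set
\[
 \kappa=100+\sqrt{s\Delta},\qquad Q=\frac{\Delta}{\log\kappa}+\frac\kappa s,\qquad B=h^2Q .
\]
We have $Q=O(1/s+\Delta/\log(2+s\Delta))$, which is $O(\Delta/\log\Delta)$ when $\Delta>h^4$. So in both cases
\begin{equation}\label{eq:Q}
 Q=O\bigl(\lambda+\Delta/\log(2+\Delta/\lambda)\bigr).
\end{equation}
If $\Delta\le h^4$, then also $B\le h^7$.

\begin{proposition}\label{prop:step}
Let $G$ be a tree on $n$ vertices with maximum degree at most $\Delta$, and let $W$ be a uniformly random vertex. Let $\F_0\supseteq\dots\supseteq\F_g$ be $\sigma$-fields with $\F_g$ trivial, and let $\mu_j$ be the law of $W$ given $\F_j$. There are $\F_j$-measurable numbers $\hat\theta_j\ge0$ for $j<g$, and an $\F_0$-measurable stochastic matrix supported on the edges of $G$ and the diagonal, with the following properties. If $W'$ is obtained from $W$ by one step of this matrix, then
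\begin{enumerate}[(i)]
\item $W'$ is uniform, and $\delta_j:=H(W'\mid\F_j)-H(W\mid\F_j)\ge0$ for all $j$;
\item $\Lambda:=\sum_{j<g}2^j\,\E\hat\theta_j\le h+O(Q)\sum_{j<g}2^j\delta_j$;
\item $\Prob\bigl(\mu_j(W)>\hat\theta_j\text{ for some }j<g\bigr)\le1/5+\Lambda/B$.
\end{enumerate}
\end{proposition}

The matrix will be the average of a diffusion matrix and a drift matrix. Root $G$ at a vertex $\rho$. For $j<g$ let $\theta_j$ be the largest number not exceeding $B2^{-j}$ for which $A_j=\{v:\mu_j(v)\ge\theta_j\}$ satisfies $\mu_j(A_j)\ge h^{-2}$. Let $C_j=\{v:\mu_j(v)\ge\theta_j/2\}$. We give scale $j$ the first of the following types that applies:
\begin{itemize}
\item \emph{flat}, if $\theta_j\le2^{-j}$;
\item \emph{rooted}, if $\rho\in C_j$;
\item \emph{steep}, if an edge joins $C_j$ to a vertex $v$ with $\mu_j(v)<\theta_j/\kappa$;
\item \emph{gentle}, otherwise.
\end{itemize}
The type is $\F_j$-measurable.

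\subsection{Diffusion}

Let the stochastic matrix $M$ cross each incident edge with probability $1/(2\Delta)$ and otherwise wait. It is symmetric.

\begin{lemma}\label{lem:diffusion}
We have $H(\mu_jM)\ge H(\mu_j)$. If $j$ is steep, the difference is at least $\theta_j/(10Q)$.
\end{lemma}

\begin{proof}
Drop the index $j$, and let $\mu'=\mu M$ and $\varphi(x,y)=x\log(x/y)-x+y\ge0$. As $M$ is doubly stochastic,
\[
 H(\mu')-H(\mu)=\sum_{u,v}M(u,v)\,\varphi(\mu(u),\mu'(v))\ge0.
\]
Let $uv$ be an edge with $\mu(u)\ge\theta/2$ and $\mu(v)<\theta/\kappa$. If $\mu'(v)\le2\theta/\kappa$, the term $(u,v)$ is at least $\frac{\theta}{4\Delta}(\log(\kappa/4)-1)\ge\theta\log\kappa/(10\Delta)$. Otherwise $\mu(v)\le\mu'(v)/2$, and the term $(v,v)$ is at least $\frac14(1-\log2)\mu'(v)\ge\theta/(10\kappa)$.
\end{proof}

\subsection{Drift}

For each vertex with children, call the edge to one child with a largest subtree \emph{heavy}. All other edges are \emph{light}. The heavy edges form vertex-disjoint \emph{heavy paths}, and a path towards the root has at most $h$ light edges. Put
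\[
 \varepsilon_m=2^{-m/4}/10,\qquad b=\lceil16\log_2h\rceil .
\]
Then $\sum_{m\ge0}\varepsilon_m<\log2$ and $\sum_{m\ge b}\varepsilon_m\le h^{-4}$.

\subparagraph*{Requests.}
A \emph{request} is a pair $(j,a)$ with $j$ gentle and $a\in A_j$. Its \emph{path} $P$ runs from $a$ towards the root and ends at the first vertex outside $C_j$. Its \emph{weight} is
\[
 \eta=\frac{\theta_j}\kappa\cdot\frac{\mu_j(a)}{\mu_j(A_j)} .
\]
The weights of scale $j$ sum to $\theta_j/\kappa$, and $\mu_j\ge\theta_j/\kappa$ on all its paths. Hence
\begin{equation}\label{eq:load}
 \text{the requests of scale $j$ whose paths contain $u$ have total weight at most }\mu_j(u).
\end{equation}
Let $f_i=\mu_i/\mu_{i+1}$. For $i\ge j$ this is almost surely positive and finite on $P$. The \emph{oscillation} (maximum minus minimum) of $\log\mu_j=\sum_{i=j}^{g-1}\log f_i-\log n$ on $P$ exceeds $\log2$. So for some $i\ge j$ the oscillation of $\log f_i$ on $P$ is at least $\varepsilon_{i-j}$. The largest such $i$ is the \emph{level} of the request. Its \emph{route} is the subpath of $P$ directed from a maximiser of $f_i$ to a minimiser, and its \emph{flow} is $\varepsilon_{i-j}^2\eta$. With ties broken in a fixed way, all of this is $\F_j$-measurable.

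The request is \emph{near} if $i-j<b$, and \emph{far} otherwise. Since $i$ was chosen largest,
\begin{equation}\label{eq:smooth}
 \text{for a near request and $l\ge j+b$, the oscillation of $\log\mu_l$ on $P$ is at most $h^{-4}$.}
\end{equation}

\subparagraph*{The drift matrix.}
We define $\F_i$-measurable functions $Z_i$ on the directed edges of $G$, for $i=g,g-1,\dots,0$, starting from $Z_g=0$. Write $\|Z(u)\|=\sum_v|Z(u,v)|$. A vertex $u$ is \emph{saturated at level $i$} if $s\|Z_{i+1}(u)\|>1/32$. A request of level $i$ is \emph{rejected} if it is near and its path contains a vertex saturated at level $i$. Otherwise it is \emph{accepted}.

Let $J_i(u,v)$ be the conditional expectation, given $\F_i$, of the total flow of the accepted requests of level $i$ whose routes use $(u,v)$. Let $\bar J_i=\E[J_i\mid\F_{i+1}]$. With $0/0=0$, put
\[
 F_i(u,v)=\frac{J_i(u,v)}{\mu_i(u)},\qquad
 R_i(u,v)=\begin{cases}-\bar J_i(u,v)/\mu_{i+1}(u)&\text{if $uv$ is heavy},\\
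 \phantom{-}\bar J_i(v,u)/\mu_{i+1}(u)&\text{if $uv$ is light},\end{cases}
\]
and $Z_i=Z_{i+1}+F_i+R_i$. The term $R_i$ cancels the mean effect of $F_i$. Finally, let $K_i$ be the matrix with row sums $1$ whose off-diagonal entries are
\[
 K_i(u,v)=\tfrac18\mathbf 1[uv\text{ is heavy}]+sZ_i(u,v)
\]
on edges and $0$ elsewhere. The drift matrix is $K_0$.

\begin{lemma}\label{lem:drift}
The matrix $K_0$ is stochastic. If $W'$ is obtained from $W$ by $K_0$, then Proposition~\ref{prop:step}(i) holds, and
\[
 \sum_{j<g}2^j\delta_j\ge\frac{s}{2000}\,\E\sum_{(j,a)\text{ accepted}}2^j\eta .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:load} and $\E[\mu_j\mid\F_i]=\mu_i$ for $j\le i$, the sum of $J_i$ over the edges leaving $u$ is at most $\mu_i(u)$, and so is its sum over the edges entering $u$. Therefore
\begin{equation}\label{eq:rows}
 \|F_i(u)\|\le1,\qquad\|R_i(u)\|\le2 .
\end{equation}
In the same way, far requests contribute at most $3h^{-4}$ to these two norms together. Saturation at level $i$ is $\F_{i+1}$-measurable, so at a saturated vertex only far requests contribute. It follows that $s\|Z_i(u)\|\le1/32+3s+3sh^{-3}\le1/16$ always. Also $Z_i\ge0$ on light edges. Hence $K_i$ is stochastic. So is the $\F_{i+1}$-measurable matrix $X$ with row sums $1$ and off-diagonal entries $K_{i+1}+sR_i$, and its diagonal entries are at least $1/2$.

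The conditional expectation of $\mu_i(u)(F_i+R_i)(u,v)$ given $\F_{i+1}$ is $0$ on heavy edges and $\bar J_i(u,v)+\bar J_i(v,u)$ on light edges. It is symmetric in $u$ and $v$, so $\E[\mu_iK_i\mid\F_{i+1}]=\mu_{i+1}K_{i+1}$. By induction, the law of $W'$ given $\F_i$ is $\mu_i':=\mu_iK_i$. As $K_g$ is symmetric, $W'$ is uniform.

Let $I_i=\E D(\mu_i\|\mu_{i+1})$ and $I_i'=\E D(\mu_i'\|\mu_{i+1}')$. Then $H(W\mid\F_j)=\log n-\sum_{i\ge j}I_i$, and likewise for $W'$, so $\delta_j=\sum_{i\ge j}(I_i-I_i')$. Let $m_i=\E\sum\varepsilon_{i-j}^3\eta$, where the sum is over the accepted requests of level $i$. Since $2^i\varepsilon_{i-j}^3\ge2^j/1000$, it suffices to prove
\begin{equation}\label{eq:gain}
 I_i'\le I_i-sm_i/2 .
\end{equation}

Let $\xi(u)=\sum_v(J_i(v,u)-J_i(u,v))$. Only the two ends of a route contribute to $\xi$, and $\log f_i$ drops by at least $\varepsilon_{i-j}$ between them. As $f_i$ is $\F_i$-measurable,
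\[
 \E\sum_u\xi(u)\log f_i(u)\le-m_i .
\]
Let $e_j(u)\le\mu_i(u)$ be the conditional expectation, given $\F_i$, of the weight of the accepted requests of scale $j$ and level $i$ whose routes start or end at $u$. By Cauchy--Schwarz,
\[
 \xi(u)^2\le\Bigl(\sum_j\varepsilon_{i-j}^2e_j(u)\Bigr)^2\le\mu_i(u)\sum_j\varepsilon_{i-j}^3e_j(u).
\]
Thus $\E\sum_u\xi(u)^2/\mu_i(u)\le2m_i$. Since $|\xi|\le\mu_i$ and $\xi$ sums to zero, $\tilde\mu=\mu_i+\xi/4$ is a distribution. It satisfies
\[
 \E D(\tilde\mu\|\mu_{i+1})=I_i+\tfrac14\E\sum_u\xi(u)\log f_i(u)+\E D(\tilde\mu\|\mu_i)\le I_i-\frac{m_i}4+\frac{m_i}8 .
\]
Now write $X=(1-4s)X'+4s\,\mathrm{Id}$ with $X'$ stochastic. Then $\mu_i'=\mu_iX+s\xi=(1-4s)\mu_iX'+4s\tilde\mu$. Compare this with the $\F_{i+1}$-measurable distribution $\nu=(1-4s)\mu_{i+1}X'+4s\mu_{i+1}$. The facts in Section~\ref{sec:prelim} give
\[
 I_i'\le\E D(\mu_i'\|\nu)\le(1-4s)I_i+4s(I_i-m_i/8),
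\]
which is \eqref{eq:gain}.
\end{proof}

\subsection{Few requests are rejected}

A union bound over all vertices of a path would be too weak here. We show that the drift from much higher levels is almost constant along each heavy piece of the path, so that only $h+1$ vertices need to be tested.

\begin{lemma}\label{lem:reject}
For every $j<g$ we have $\E\sum_a\mu_j(a)\mathbf 1[(j,a)\text{ is a rejected request}]\le h^{-6}$.
\end{lemma}

\begin{proof}
Put $p=j+2b$. If $\Delta>h^4$ or $p\ge g$, then \eqref{eq:rows} shows that no vertex is saturated at any level $i\ge j$. So assume $\Delta\le h^4$ and $p<g$. In this proof $J_l,\bar J_l,F_l,R_l$ denote only the contributions of near requests. Let $Y=\sum_{l\ge p}(F_l+R_l)$, so that $\|(Z_p-Y)(u)\|\le1$. Write $Y^\uparrow(u)$ and $Y^\downarrow(u)$ for the values of $Y$ on the heavy edges leaving $u$ upwards and downwards, or $0$ if there is no such edge. We use the same notation for $J_l$ and $F_l$.

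\emph{Turns are rare.} A route \emph{turns} at its two ends and at the ends of its light edges, hence at no more than $2h+2$ vertices. Let $\beta_l(u)$ be the conditional expectation, given $\F_l$, of the flow of the accepted near requests of level $l$ whose routes turn at $u$. Let
\[
 \psi(u)=\sum_{l\ge p}\left(\frac{\beta_l(u)}{\mu_l(u)}+\frac{\E[\beta_l(u)\mid\F_{l+1}]}{\mu_{l+1}(u)}\right).
\]
Near requests of level $l$ have scale greater than $l-b$, so their total flow is at most $B2^{b-l}/\kappa$. Consequently
\[
 \E\sum_u\mu_j(u)\psi(u)=2\sum_{l\ge p}\E\sum_u\beta_l(u)\le8(h+1)B\,2^{-b-j}/\kappa .
\]
Let $U$ be the union of the paths of the requests of scale $j$. On $U$ we have $\mu_j\ge2^{-j}/\kappa$. By Markov's inequality, $\sum_{u\in U}\psi(u)\le1$ holds except with probability $8(h+1)B2^{-b}\le h^{-7}$.

\emph{Passing to an entry vertex.} Assume $\sum_{u\in U}\psi(u)\le1$, and let $(j,a)$ be rejected, with path $P$. By \eqref{eq:rows}, some $u\in P$ has $\|Y(u)\|\ge1/(32s)-6b-1$. Light edges contribute at most $\psi(u)\le1$ to this norm.

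The \emph{entries} of $a$ are $a$ itself and the upper ends of the light edges between $a$ and the root. They form a deterministic set of at most $h+1$ vertices. Let $u'\in P$ be the entry on the heavy path of $u$. A route that uses the upward heavy edge at exactly one of $u,u'$ turns somewhere on the segment from $u'$ to $u$. Hence $|J_l^\uparrow(u)-J_l^\uparrow(u')|\le\sum_{w\in P}\beta_l(w)$. With \eqref{eq:smooth} and $F_l\le1$ this gives, for $l\ge p$,
\[
 |F_l^\uparrow(u)-F_l^\uparrow(u')|\le2\sum_{w\in P}\frac{\beta_l(w)}{\mu_l(w)}+2h^{-4}.
\]
The same argument applies to $R_l$, with $\E[\beta_l\mid\F_{l+1}]$ and $\mu_{l+1}$, and to the downward direction. Summing over $l$, each of $Y^\uparrow$ and $Y^\downarrow$ differs by at most $3$ between $u$ and $u'$. Since $b=o(1/s)$, we conclude that
\begin{equation}\label{eq:large}
 |Y^\uparrow(u')|+|Y^\downarrow(u')|\ge\frac1{100s}.
\end{equation}
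Call a vertex satisfying \eqref{eq:large} \emph{large}. By \eqref{eq:smooth} we also have $\mu_p(a)\le2\mu_p(u')$.

\emph{Concentration.} Fix a vertex $w$ and a heavy edge $wv$. Then
\[
 \E[F_l(w,v)\mid\F_{l+1},W=w]=\frac{\E[\mu_l(w)F_l(w,v)\mid\F_{l+1}]}{\mu_{l+1}(w)}=-R_l(w,v).
\]
So, given $W=w$, the value $Y(w,v)$ is a sum of at most $h$ martingale differences, taken in decreasing order of $l$, each of absolute value at most $1$. As $1/(200s)=5\sqrt{h\log h}$, Azuma's inequality gives $\Prob(w\text{ is large}\mid W=w)\le4h^{-12}$. Being large is $\F_p$-measurable, so
\[
 \E\bigl[\mu_p(w)\mathbf 1[w\text{ is large}]\bigr]\le4h^{-12}/n .
\]
Let $\mathcal E_a\in\F_p$ be the event that some entry $w$ of $a$ is large and has $\mu_p(a)\le2\mu_p(w)$. Then
\[
 \sum_a\E[\mu_j(a)\mathbf 1_{\mathcal E_a}]=\sum_a\E[\mu_p(a)\mathbf 1_{\mathcal E_a}]\le8(h+1)h^{-12}.
\]
Adding the exceptional probability $h^{-7}$ proves the lemma.
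\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Use the matrix $(M+K_0)/2$. Both parts keep $W'$ uniform. By concavity of entropy, each $\delta_j$ is at least the average of its non-negative values for the two parts. This gives (i).

Call a gentle scale \emph{served} if at least half of its weight is accepted. Let $\hat\theta_j=\theta_j$ if $j$ is flat, steep or served, and $\hat\theta_j=0$ otherwise. Flat scales contribute at most $h$ to $\Lambda$. By Lemma~\ref{lem:diffusion}, steep scales contribute $O(Q)\sum_j2^j\delta_j$. By Lemma~\ref{lem:drift}, served scales contribute $O(\kappa/s)\sum_j2^j\delta_j$. This gives (ii).

If $\mu_j(W)>\hat\theta_j$, one of four events occurs.
\begin{itemize}
\item Scale $j$ is rooted. Since $\E\mu_j(\rho)=1/n$, this has probability at most $2^{j+1}/n$.
\item Scale $j$ is gentle but not served. The starting vertices of its rejected requests then have $\mu_j$-mass at least $h^{-2}/2$. By Lemma~\ref{lem:reject} this has probability at most $2h^{-4}$.
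\item We have $\theta_j<B2^{-j}$ and $\mu_j(W)>\theta_j$. By maximality of $\theta_j$ this has probability at most $h^{-2}$.
\item We have $\hat\theta_j=B2^{-j}$. This has probability at most $2^j\E\hat\theta_j/B$.
\end{itemize}
The sum over $j<g$ is at most $1/10+2h^{-3}+h^{-1}+\Lambda/B$, which gives (iii).
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

\begin{lemma}\label{lem:walk}
Let $n$ be large, let $T=2^g$, and let the snapshots be connected with maximum degree at most $\Delta$. Starting at any time, there is a random temporal walk $W_0,\dots,W_T$ with every $W_t$ uniform, and a random set of \emph{marked} times in $\{0,\dots,T-1\}$, such that
\[
 \E\,|\{t:t\text{ marked}\}|\ge\tfrac34T,\qquad
 \E\,|\{(t',t):t'<t,\ W_{t'}=W_t,\ t\text{ marked}\}|=O(QhT).
\]
\end{lemma}

\begin{proof}
Choose $W_0$ uniformly. Let $\Hist_t$ be generated by $W_0,\dots,W_t$, and let it be trivial for $t<0$. For $0\le t<T$ put $\pi_j(t)=2^j(\lfloor t/2^j\rfloor-1)$. Then $\pi_0(t)=t-1$, $\pi_g(t)<0$, and $0<\pi_j(t)-\pi_{j+1}(t)\le2^{j+1}$. Obtain $W_{t+1}$ from $W_t$ by Proposition~\ref{prop:step}, applied to a spanning tree of the current snapshot with $\F_j=\Hist_{\pi_j(t)}$. Write $\delta_j(t)$ and $\Lambda(t)$ for the resulting quantities. Mark $t$ if $\mu_j(W_t)\le\hat\theta_j$ for all $j<g$.

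We first bound the total entropy gain. A \emph{dyadic interval of level $i$} is an interval $[x,x+2^i]\subseteq[0,T]$ with $2^i$ dividing $x$. Let $a_i$ be the sum of $H(W_{x+2^i}\mid\Hist_x)$ over these intervals. Steps with $\pi_j(t)<0$ have $\delta_j(t)=0$. Grouping the others by the value of $\pi_j(t)$ gives
\[
 \sum_t\delta_j(t)=\sum_m\bigl(H(W_{m+2^j}\mid\Hist_{m-2^j})-H(W_m\mid\Hist_{m-2^j})\bigr),
\]
where $m$ runs through the multiples of $2^j$ in $(0,T)$. The subtracted terms add up to at least $a_j-\log n$. Each $m$ is the midpoint of exactly one dyadic interval $[x,y]$, whose level $i$ exceeds $j$, and
\[
 H(W_{m+2^j}\mid\Hist_{m-2^j})\le H(W_{m+2^j}\mid\Hist_x)\le H(W_y\mid\Hist_x).
\]
The second inequality holds by Proposition~\ref{prop:step}(i), because $\pi_{i-1}(t)=x$ for $m\le t<y$. Therefore
\[
 \sum_t\sum_{j<g}2^j\delta_j(t)\le\sum_{j<g}2^j\Bigl(\sum_{i=j+1}^ga_i-a_j+\log n\Bigr)\le2^ga_g+T\log n\le2T\log n .
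\]
By part (ii) of the proposition, $\sum_t\Lambda(t)=O(QhT)$. By part (iii), the expected number of unmarked times is at most $T/5+O(T/h)\le T/4$.

For $0\le t'<t$ choose $j$ with $\pi_{j+1}(t)<t'\le\pi_j(t)$. At step $t$ both $W_{t'}$ and $\hat\theta_j$ are $\F_j$-measurable, so
\[
 \Prob(W_t=W_{t'},\ t\text{ marked})\le\E\bigl[\mu_j(W_{t'})\mathbf 1[\mu_j(W_{t'})\le\hat\theta_j]\bigr]\le\E\hat\theta_j .
\]
At most $2^{j+1}$ values of $t'$ use the same $j$. The expected number of pairs is thus at most $2\sum_t\Lambda(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By (A) we may assume that $n$ is large and ignore the start vertex. By (C) we may assume that $\Delta$ bounds the snapshot degrees. Below, $n$ changes only by constant factors and $\Delta$ by additive constants, so we let $Q$ stand for the bound in \eqref{eq:Q}.

Let $S\ne\emptyset$ be the set of unvisited vertices. Form an auxiliary temporal graph by attaching to each vertex of $S$ a static path of $\ell=\lceil n/|S|\rceil$ new vertices. It has at most $3n$ vertices, of which at least half are new. Apply Lemma~\ref{lem:walk} to it, so that $T=\Theta(n)$. For a new vertex $v$ let $c_v$ be the number of marked times spent at $v$. Then
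\[
 \E\sum_vc_v\ge T/2-T/4,\qquad\E\sum_vc_v^2=O(QT\log n).
\]
By Cauchy--Schwarz, the expected number of new vertices with $c_v>0$ is at least
\[
 \frac{(\E\sum_vc_v)^2}{\E\sum_vc_v^2}=\Omega\Bigl(\frac n{Q\log n}\Bigr).
\]
Take a realisation with at least this many, and contract each attached path into its vertex of $S$. We obtain a walk in the original temporal graph that visits $\Omega(|S|/(Q\log n))$ vertices of $S$. If this walk is planned to begin $n$ steps from now, the agent can reach its first vertex in time by~(A).

So $O(n)$ steps remove an $\Omega(1/(Q\log n))$ fraction of the unvisited vertices. After $O(Q\log n\log(2n/\Delta))$ such rounds, at most $\Delta$ remain. Visiting them one by one takes at most $\Delta n=O(Qn\log n)$ further steps.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
For large $n$ the hypothesis gives $\lambda\le\Delta^{1-c}$, with $c>0$ depending only on $\varepsilon$. Hence $\lambda+\Delta/\log(2+\Delta/\lambda)=O(\Delta/\log\Delta)$, and the bounds of Theorems~\ref{thm:main} and~\ref{thm:upper} agree up to a constant factor. The former holds under the strongest of the three restrictions and the latter under the weakest.
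\end{proof}

\section{Open questions}\label{sec:open}

We conjecture that Theorem~\ref{thm:main} is tight for every $\Delta\ge3$, so that the answer for constant degree is $\Theta(n\log^2n)$. We have not been able to prove this. The factor $\lambda$ in Theorem~\ref{thm:upper} comes from adding up one drift for each scale. On a static cycle a single random velocity serves all scales~\cite{ARSSV03}, and we do not know an analogue for changing trees.

It would also be interesting to construct the family of Theorem~\ref{thm:evasive} deterministically in polynomial time, as~\cite{Car26} does for a single scale.

\end{document}
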